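\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bo}{\bar\omega}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\hs}{\mathsf h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

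\title[Universality of the Mutual Information]{Universality of the Mutual Information in Gapless Anharmonic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper identifies the scaling limit of the von Neumann mutual information in the ground state of a class of interacting gapless lattice systems. We consider quantum anharmonic crystals in dimension $d\ge2$ whose nearest-neighbor potential is even and uniformly convex, with a bounded Lipschitz second derivative. The anharmonicity need not be small. We prove that the mutual information of two separated regions converges, under dilation, to the vacuum mutual information of the free massless scalar field. The limit is finite and does not depend on the potential. The proof represents the ground state by a convex stochastic control problem and rests on interior estimates for the associated forward-backward system. We also prove that the modular flows of the reduced ground states converge. For a half-space, this gives the Bisognano--Wichmann property in the scaling limit.
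\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The entanglement entropy of a large region in a lattice ground state is dominated by microscopic contributions from the boundary. These contributions cancel in the mutual information of two separated regions. For a critical system, what remains is expected to converge to a number which depends only on the limiting field theory. Casini and Huerta explain this universality principle in \cite[Section 3.4]{CH}. It underlies the definition of the $F$-quantity by Casini, Huerta, Myers and Yale \cite{CHMY}, and it is invoked whenever conformal field theory predictions such as those of Cardy \cite{Cardy} are compared with lattice data.

The evidence for the principle is largely numerical. See \cite{ABPV,AHM} for recent computations on harmonic lattices, and \cite{Leng} for a study of lattice effects. On the rigorous side, Longo and Xu \cite{LX} computed the mutual information of free chiral fermions directly in the continuum, and Schr\"ofl and Floerchinger \cite{SF} proved finiteness for classical Gaussian fields. Morinelli, Morsella, Stottmeister and Tanimoto \cite{MMST} constructed the local algebras of the free field from harmonic lattices. We know of no proof of convergence of the mutual information for an interacting gapless model in dimension $d\ge2$, and we have not found one for the harmonic lattice either.

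\vskip 2pt
We prove the principle for the phonons of a crystal with a uniformly convex interaction of arbitrary strength. The limit is the free massless scalar field. A central limit theorem gives one inequality, because relative entropy is lower semicontinuous. The opposite inequality is the real problem. A region of diameter $\ell$ contains about $\ell^d$ oscillators in a non-Gaussian state. One has to show that all but a fixed number of collective modes carry almost no information about the other region. Convergence of correlation functions does not show this, and the usual continuity bounds for entropies lose a factor proportional to the volume.

Our estimates come from the fact that the logarithm of the ground state is, up to sign, the value function of a convex control problem. Section \ref{se:notation} recalls its adjoint equation, together with a comparison of costs which is the upper counterpart of the stochastic maximum principle of Carmona and Delarue \cite[Section 2.4]{CD}. In Section \ref{se:main} we localize these relations in space and time. We deduce that the joint state of the two regions is close in trace norm to a finite sum of products, each factor being built from long-wavelength modes. The Petz recovery map \cite{OP} and Frenkel's integral formula \cite{Frenkel} then give the convergence, which is Theorem \ref{th:main}. The central limit theorem that we need is a quantum version of the theorem of Naddaf and Spencer \cite{NS} on classical gradient fields. The homogenization estimate behind it is proved in the appendix. That proof adapts the coupling of Funaki and Spohn \cite{FS} and, as in Armstrong and Dario \cite{AD}, uses a Meyers estimate to linearize the corrector.

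The last part of the paper concerns a second prediction. Dalmonte, Vermersch and Zoller \cite{DVZ} and Giudici, Mendes-Santos, Calabrese and Dalmonte \cite{GMCD} proposed that the entanglement Hamiltonian of half of a lattice is described at large scales by the Lorentz boost, as in the theorem of Bisognano and Wichmann \cite{BW}. See \cite{ETP} for free fermion chains and \cite{DEFV} for a review. In Section \ref{se:modular} we prove this for the same crystals, in the sense of strong convergence of the modular flow.

\section{\textbf{Notation and Assumptions}}
\label{se:notation}
This section describes the lattice model and its limit, and collects the consequences of convexity used later.

\subsection{The Crystal}
Let $d\ge2$. We identify the torus $\Lambda=(\ZZ/L\ZZ)^d$ with $\ZZ^d\cap[-L/2,L/2)^d$. For $q\in\RR^\Lambda$ we set $\nabla_iq(x)=q(x+e_i)-q(x)$. We write $\partial_x$ for the derivative in $q(x)$ and $D=(\partial_x)_{x\in\Lambda}$. The Hamiltonian on $L^2(\RR^\Lambda)$ is
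\begin{equation}
\label{eq:H}
H=-\frac12\sum_{x}\partial_x^2+V,\qquad V(q)=\sum_{x}\sum_{i=1}^dU\bigl(\nabla_iq(x)\bigr)+\frac\mu2|q|^2,\qquad \mu=\frac{m^2}{L^2}.
\end{equation}
The constant $m>0$ is fixed and serves to confine the center of mass. The spectral gap is at most $m/L$. We assume the following throughout.

\vskip 2pt\noindent
\textbf{(A.1)} The potential $U\in C^2(\RR)$ is even and $U''$ is Lipschitz continuous.

\vskip 2pt\noindent
\textbf{(A.2)} There are constants $0<a_-\le1\le a_+$ such that $a_-\le U''\le a_+$.

\vskip 2pt\noindent
\textbf{(A.3)} The observation scale $\ell$ and the size $L$ vary along a sequence for which $\ell\to\infty$ and $\ell/L\to0$.

\vskip 4pt
Limits without a subscript are taken along this sequence. Two sequences are \emph{within $\eps$} of each other if the upper limit of their distance is at most $\eps$. Constants $c,C>0$ may depend on $d,U,m$ and on fixed sets and test functions, but never on $\ell$ or $L$.

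Let $\psi=e^{-u}$ be the normalized positive ground state and $\nu=\psi^2dq$. Expectations of functions of $q$ are taken under $\nu$. For $S\subset\RR^d$, let $S_\ell=\{x\in\Lambda:x/\ell\in S\}$. We write $q_S$ for the restriction of $q$ to $S_\ell$, and $1_S$ also for the indicator of $S_\ell$. The reduced density matrix of $\psi$ on $\cH_S=L^2(\RR^{S_\ell})$ is $\rho_S$. We denote by $\Ent(\cdot\|\cdot)$ both the classical and the quantum relative entropy. The mutual information of disjoint sets $A$ and $B$ is
$$
I_\ell(A:B)=\Ent(\rho_{A\cup B}\|\rho_A\otimes\rho_B).
$$

\subsection{The Free Field}
\label{sub:free}
Let $\bo$ be the square root of minus the Laplacian on $\RR^d$. Let $H^\pm$ be the completion of the real space $C_c^\infty$ for the norm $\|f\|_\pm=\la f,\bo^{\pm1}f\ra^{1/2}$. The time-zero fields of the free massless scalar field satisfy $[\Phi(f),\Pi(g)]=i\la f,g\ra$. With $\cW(f,g)=e^{i\Phi(f)+i\Pi(g)}$, the Fock vacuum $\Omega$ is characterized by
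\begin{equation}
\label{eq:vac}
\la\Omega,\cW(f,g)\Omega\ra=\exp\bigl(-\tfrac14\|f\|_-^2-\tfrac14\|g\|_+^2\bigr).
\end{equation}
A \emph{Weyl polynomial} in an open set $S$ is a finite linear combination of operators $\cW(f,g)$ with $f,g\in C_c^\infty(S)$. These polynomials generate a von Neumann algebra $\cM(S)$. By Kaplansky's theorem they are $*$-strongly dense in it.

Put $S'=\RR^d\setminus\bar S$. We use two classical facts about a nonempty bounded open set $S$ with Lipschitz boundary.

\vskip 2pt\noindent
\textbf{(F.1)} The space $C_c^\infty(S)$ is dense among the elements of $H^\pm$ supported in $\bar S$.

\vskip 2pt\noindent
\textbf{(F.2)} The vector $\Omega$ is cyclic for $\cM(S)$ and for $\cM(S')$, and these algebras are commutants of each other.

\vskip 4pt
The first fact is \cite[Theorem 3.29]{McLean}, since for $d\ge2$ the homogeneous and inhomogeneous norms of order $\pm1/2$ are equivalent on distributions supported in a fixed compact set. The second combines the Reeh--Schlieder property with Araki's duality theorem \cite{Araki}, which reduces it to (F.1). Fact (F.2) also holds for a half-space \cite{BW}.

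Let $\Delta$ and $J$ be the modular operator and conjugation of $(\cM(S),\Omega)$. Since $\cM(S)\Omega$ is a core for $\Delta^{1/2}$ and $\|\Delta^{1/2}\sx\Omega\|=\|\sx^*\Omega\|$, every vector $\Xi$ and every $s>0$ satisfy
\begin{equation}
\label{eq:res}
\inf_{\sx}\bigl(s\|\Xi-\sx\Omega\|^2+\|\sx^*\Omega\|^2\bigr)=\la\Xi,s\Delta(s+\Delta)^{-1}\Xi\ra,
\end{equation}
where $\sx$ ranges over Weyl polynomials in $S$. The same formula holds for $S'$ with $\Delta^{-1}$ in place of $\Delta$.

For a finite-dimensional space $E\subset C_c^\infty$, the operators $\cW(f,g)$ with $f,g\in E$ generate the algebra of $\dim E$ oscillators. The vacuum restricts to a Gaussian density matrix $\varrho_E$ on this algebra. We define
\begin{equation}
\label{eq:Ifree}
I_{\rm free}(A:B)=\sup_{E\subset C_c^\infty(A),\;E'\subset C_c^\infty(B)}\Ent(\varrho_{E\oplus E'}\|\varrho_E\otimes\varrho_{E'}).
\end{equation}
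By the martingale property of relative entropy \cite{OP}, this is Araki's relative entropy between the vacuum and the product of its restrictions, which is the usual continuum definition.

\subsection{Convexity of the Ground State}
For $b>0$, let $\omega_b=(b\nabla^*\nabla+\mu)^{1/2}$, and put $\omega=\omega_1$ and $P=D^2u$. By (A.2), $a_-\omega^2\le D^2V\le a_+\omega^2$. The next lemma is the anisotropic form of a theorem of Brascamp and Lieb \cite[Theorem 6.1]{BL}.

\begin{lemma}
\label{le:hess}
For every $q$, we have $\sqrt{a_-}\,\omega\le P(q)\le\sqrt{a_+}\,\omega$.
\end{lemma}

\begin{proof}
Let $V_\pm=\frac12a_\pm|\omega q|^2$ and $\psi_\pm=\exp(-\frac12\sqrt{a_\pm}\la q,\omega q\ra)$. By the Feynman--Kac formula, $e^{-TH}\psi_\pm/\psi_\pm$ is a constant multiple of
$$
q\mapsto\EE\exp\Bigl(-\int_0^T(V-V_\pm)(Z^q_t)\,dt\Bigr),
$$
where $Z^q$ is an Ornstein--Uhlenbeck process started at $q$. This process is affine in $q$ and in its noise. Since $V-V_-$ is convex, the function with the minus sign is log-concave by Pr\'ekopa's theorem. Since $V-V_+$ is concave, the other one is log-convex by H\"older's inequality. Normalize and let $T\to\infty$.
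\end{proof}

The Brascamp--Lieb variance inequality now gives
\begin{equation}
\label{eq:BL}
\Var F\le C\,\EE\la DF,\omega^{-1}DF\ra.
\end{equation}
Splitting the Fourier sum at $|k|=1/n$ and using $d\ge2$, we also get
\begin{equation}
\label{eq:green}
\la h,\omega^{-1}h\ra\le Cn|h|^2+Cn^{1-d}\Bigl(\sum_x|h(x)|\Bigr)^2,\qquad 1\le n\le L.
\end{equation}
In particular, the diagonal entries of $\omega^{-1}$ are bounded. Integration by parts gives $\EE\,Du=0$ and $\EE[Du\otimes Du]=\frac12\EE P\le C$. Moreover $\EE\,\partial_xV=\la\psi,[\partial_x,H]\psi\ra=0$. Summing over $x$ and using translation invariance shows that $\EE q=0$.

We shall use one more consequence of Lemma \ref{le:hess}.

\vskip 2pt\noindent
\textbf{(F.3)} Let $S$ and $T$ be disjoint and let $Q\ge0$ be convex. Under the probability measure proportional to $e^{-Q}\nu$, the law of $q_S$ given $q_T$ has a log-concave density with respect to the centered Gaussian law with covariance
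$\Sigma_S=(2\sqrt{a_-})^{-1}1_S\omega^{-1}1_S$.

\vskip 4pt
Indeed, log-concavity relative to a Gaussian law survives conditioning and taking marginals \cite[Theorem 4.3]{BL}, and conditioning decreases a Gaussian covariance.

\subsection{The Control Problem and its Adjoint Equation}
If $E_0$ is the ground state energy, then $\frac12|Du|^2-\frac12\Tr D^2u=V-E_0$. For a controlled process $dX_t=\alpha_tdt+dW_t$ in $\RR^\Lambda$, It\^o's formula therefore gives
\begin{equation}
\label{eq:cost}
\begin{split}
&\EE\Bigl[\int_0^T\bigl(\tfrac12|\alpha_t|^2+V(X_t)\bigr)dt+u(X_T)\Bigr]\\
&\qquad=\EE u(X_0)+E_0T+\frac12\EE\int_0^T|\alpha_t+Du(X_t)|^2dt.
\end{split}
\end{equation}
The optimal state and the adjoint process $Y_t=Du(X_t)$ solve
\begin{equation}
\label{eq:fb}
dX_t=-Y_tdt+dW_t,\qquad dY_t=-DV(X_t)dt+P(X_t)dW_t.
\end{equation}
As $Du$ is Lipschitz, there is a unique strong solution for each square integrable $X_0$. We allow any filtration $(\cF_t)$ for which $W$ is a Brownian motion. The process $X$ is reversible for $\nu$, and we denote its semigroup by $\mathsf T_t$.

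A \emph{test process} is an adapted, absolutely continuous process $\varphi$ with $\EE|\varphi_0|^2+\EE\int_0^\infty|\dot\varphi|^2dt<\infty$ which vanishes after some deterministic time. The martingale part of $Y$ is orthogonal to $\dot\varphi$ in $L^2(dt\otimes d\mathbb P)$, so that
\begin{equation}
\label{eq:adj}
\EE\int_0^\infty\bigl(-\la Y,\dot\varphi\ra+\la DV(X),\varphi\ra\bigr)dt=\EE\la Y_0,\varphi_0\ra.
\end{equation}
By truncation, this also holds if $\varphi$ and $\dot\varphi$ decay exponentially in $L^2$.

For two solutions $X$ and $X'$, put $\xi=X-X'$ and $\eta=Y-Y'$. On each edge we can write $U'(\nabla X)-U'(\nabla X')=a\nabla\xi$ with an adapted coefficient $a\in[a_-,a_+]$. Define
$$
\cB_a(v,\varphi)=\EE\int_0^\infty\bigl(\la\dot v,\dot\varphi\ra+\la a\nabla v,\nabla\varphi\ra+\mu\la v,\varphi\ra\bigr)dt.
$$
At sites where the two noises agree we have $\dot\xi=-\eta$. For a test process supported on such sites, \eqref{eq:adj} gives
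\begin{equation}
\label{eq:weak}
\cB_a(\xi,\varphi)=\EE\la\eta_0,\varphi_0\ra.
\end{equation}

In \cite[Section 2.4]{CD}, the adjoint equation is used to bound the excess cost of a control from below. We need the corresponding upper bound, expressed as an entropy.

\begin{lemma}
\label{le:gap}
Let $X$ solve \eqref{eq:fb}, let $\zeta$ be a test process with $\zeta_0=0$, and let $Z$ be $\cF_0$-measurable. For every $t$,
$$
\EE\Ent\bigl({\rm law}(X_t+\zeta_t\,|\,Z)\,\big\|\,{\rm law}(X_t\,|\,Z)\bigr)\le\frac12\EE\int_0^\infty\bigl(|\dot\zeta|^2+a_+|\omega\zeta|^2\bigr)ds.
$$
The same holds for two copies of the crystal driven by independent noises.
\end{lemma}

\begin{proof}
Set $h=\dot\zeta+Du(X+\zeta)-Du(X)$. Then $X+\zeta$ is the same function of $(X_0,W+\int h\,ds)$ as $X$ is of $(X_0,W)$. F\"ollmer's inequality \cite[Proposition 1]{Lehec} says that the entropy of the law of $W+\int h\,ds$ relative to Wiener measure is at most $\frac12\EE\int|h|^2ds$. We apply it conditionally on $\cF_0$, so it remains to bound this integral. Subtracting the identities \eqref{eq:cost} for the controls $-Y+\dot\zeta$ and $-Y$ gives
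$$
\frac12\EE\int|h|^2ds=\EE\int\bigl(\tfrac12|\dot\zeta|^2-\la Y,\dot\zeta\ra+V(X+\zeta)-V(X)\bigr)ds.
$$
By \eqref{eq:adj} we may replace $\la Y,\dot\zeta\ra$ by $\la DV(X),\zeta\ra$. Taylor's formula concludes the proof.
\end{proof}

\section{\textbf{The Scaling Limit of the Mutual Information}}
\label{se:main}

\subsection{Main Result}

\begin{theorem}
\label{th:main}
Assume (A.1--3). Let $A,B\subset\RR^d$ be bounded open sets with Lipschitz boundaries and disjoint closures. Then
$$
\lim I_\ell(A:B)=I_{\rm free}(A:B)<\infty.
$$
\end{theorem}

\begin{remark}
An example is $U(r)=\frac12r^2+g\log\cosh r$ with any $g\ge0$. Since (A.3) allows $L$ to grow arbitrarily fast, the same limit is obtained by first taking the upper or lower limit as $L\to\infty$. The proof gives no rate of convergence, and it does not cover $d=1$ or unbounded $U''$.
\end{remark}

We fix $\delta>0$ such that the open $\delta$-neighborhoods $A^+$ and $B^+$ of $A$ and $B$ have disjoint closures. We first identify the long-wavelength modes and prove interior estimates. We then expand $\rho_{A\cup B}$, recover it from finitely many modes, and control the tail of the relative entropy.

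\subsection{Slow Modes}
The starting point is a homogenization estimate. Its proof is independent of the rest of this section and is given in the appendix.

\begin{lemma}
\label{le:hom}
There exist $\kappa\in[a_-,a_+]$, depending only on $U$ and $d$, and $\beta,C>0$ with the following property. For every $p\in(0,1/2]$, all sufficiently large $L$ and all $h\in\RR^\Lambda$,
$$
\EE\la h,Du(q)-\omega_\kappa q\ra^2\le C\bigl(p^{2\beta}\la h,\omega h\ra+p^{-2}|\omega h|^2\bigr).
$$
\end{lemma}

The number $\sqrt\kappa$ is the speed of sound. The rescaled lattice fields are
$$
\Phi_\ell(f)=\frac{\kappa^{1/4}}{\ell^{(d+1)/2}}\sum_xf(x/\ell)q(x),\qquad
\Pi_\ell(g)=\frac{-i\kappa^{-1/4}}{\ell^{(d-1)/2}}\sum_xg(x/\ell)\partial_x.
$$
They define lattice versions $\cW_\ell(f,g)$ and $\sx_\ell$ of Weyl operators and polynomials. The commutators converge, so $\|(\sx\sy)_\ell-\sx_\ell\sy_\ell\|\to0$. The substitution $q\mapsto\kappa^{1/4}q$ is a product of on-site unitaries. It turns $\kappa^{-1/2}H$ into an operator of the form \eqref{eq:H} for which Lemma \ref{le:hom} holds with $\kappa=1$. \emph{In Sections \ref{se:main} and \ref{se:modular} we therefore assume that $\kappa=1$.}

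Let $\cT$ be the space of real Borel functions which are continuous almost everywhere and satisfy $\|f\|_\cT=\sup_y(1+|y|)^{d+1}|f(y)|<\infty$. It contains $\bo g$ and $e^{-s\bo}g$ for $g\in C_c^\infty$. For $f\in\cT$, put $f^\ell=\ell^{-(d+1)/2}f(\cdot/\ell)$. Then $\la f^\ell,\omega^{-1}f^\ell\ra\to\|f\|_-^2$. For $f\in C_c^\infty$ this is the convergence of a Riemann sum in Fourier space, in which the zero mode contributes $O((\ell/L)^{d-1})$. The general case follows from \eqref{eq:green} by approximation in $L^1\cap L^2$. By \eqref{eq:BL} and \eqref{eq:green},
\begin{equation}
\label{eq:var}
\EE\Phi_\ell(f)^2\le C\|f\|_\cT^2,\qquad\limsup\EE\Phi_\ell(f)^2\le C\|f\|_-^2.
\end{equation}
Define the function $Y_\ell(g)=\ell^{-(d-1)/2}\sum_xg(x/\ell)\partial_xu$, so that $\Pi_\ell(g)\psi=iY_\ell(g)\psi$.

\begin{proposition}
\label{pr:clt}
For $g\in C_c^\infty$,
\begin{equation}
\label{eq:ann}
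Y_\ell(g)-\Phi_\ell(\bo g)\to0\quad\text{in }L^2(\nu).
\end{equation}
For $f\in\cT$ and $g\in C_c^\infty$, the quantity $\la\psi,\cW_\ell(f,g)\psi\ra$ converges to \eqref{eq:vac}.
\end{proposition}

\begin{proof}
Take $h=\ell^{-(d-1)/2}g(\cdot/\ell)$. Then $\la h,\omega h\ra\to\|g\|_+^2$ and $|\omega h|^2\le C/\ell$. Lemma \ref{le:hom} gives $Y_\ell(g)-\la\omega h,q\ra\to0$ in $L^2(\nu)$. Expanding the square, we find
$$
\bigl|\omega^{-1/2}\bigl(\omega h-(\bo g)^\ell\bigr)\bigr|^2\to(1-2+1)\|g\|_+^2=0.
$$
With \eqref{eq:BL}, this proves \eqref{eq:ann}.

By \eqref{eq:var} and density, it suffices to prove the second claim for $f=\bo g'$ with $g'\in C_c^\infty$. Write $R=\Phi_\ell(f)+\Pi_\ell(g)=b+b^*$, where
$$
2b=\Pi_\ell(g)-i\Phi_\ell(\bo g)+i\bigl(\Pi_\ell(g')-i\Phi_\ell(\bo g')\bigr).
$$
Then $\|b\psi\|\to0$ by \eqref{eq:ann}, and the scalar $[b,b^*]$ tends to $\sigma^2=\frac12(\|g\|_+^2+\|f\|_-^2)$. Let $F(s)=\la\psi,e^{isR}\psi\ra$. Commuting $b^*$ through $e^{isR}$ gives $F'(s)=-s\sigma^2F(s)+o(1)$, uniformly on $[0,1]$. Hence $F(1)\to e^{-\sigma^2/2}$.
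\end{proof}

In particular, the variables $\Phi_\ell(f)$ converge jointly in law to Gaussian variables. Their moments converge as well, because their laws are log-concave.

\begin{definition}
\label{de:slow}
(i) A sequence of vectors $\Xi_\ell$ \emph{converges} to a Fock vector $\Xi$ if $\|\Xi_\ell-\sx_\ell\psi\|\to\|\Xi-\sx\Omega\|$ for every Weyl polynomial $\sx$. Such a sequence is a \emph{slow vector}. Equivalently, for every $\eps>0$ it is within $\eps$ of some $\sx_\ell\psi$.

(ii) A uniformly bounded sequence of functions of $q$ is a \emph{slow function} if, for every $\eps>0$, it is within $\eps$ in $L^2(\nu)$ of a trigonometric polynomial $\sum_jc_je^{i\Phi_\ell(f_j)}$ with $f_j\in C_c^\infty$.

(iii) A sequence of trace class operators on $\cH_A$ is \emph{slow on $A$} if, for every $\eps>0$, it is within $\eps$ in trace norm of a finite sum of operators $\Tr_{A^c}|\Xi_\ell\ra\la\Xi'_\ell|$ formed from slow vectors.
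\end{definition}

The approximating polynomials do not depend on $\ell$. Slow functions form an algebra which is stable under composition with continuous functions. If $k$ is a slow function, then $k\psi$ is a slow vector. By Proposition \ref{pr:clt}, a bounded function of finitely many $\Phi_\ell(f)$, $f\in\cT$, is slow if it is almost surely continuous for their limit law. By \eqref{eq:var}, the functions $f_j$ in (ii) can be chosen to vanish near any prescribed closed set of measure zero.

\begin{lemma}
\label{le:slow}
(i) If $X_0$ has law $\nu$, then for $f\in C_c^\infty$ and $s\ge0$,
\begin{equation}
\label{eq:OU}
\Phi_\ell(f)(X_{s\ell})=\Phi_\ell(e^{-s\bo}f)(X_0)+\int_0^{s\ell}\bigl\la(e^{-(s-t/\ell)\bo}f)^\ell,dW_t\bigr\ra+o(1)
\end{equation}
in $L^2$. If $k$ is a slow function, so is $\mathsf T_{s\ell}k$.

(ii) If $k$ is a slow function, so is $\EE[k\,|\,q_{A^c}]$.
\end{lemma}

\begin{proof}
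(i) Let $g_r$ be the product of $e^{-(s-r)\bo}f$ and a smooth cut-off at radius $R$. Apply It\^o's formula to $\Phi_\ell(g_r)(X_{r\ell})$ for $r\in[0,s]$. The drift is $\Phi_\ell(\dot g_r)-Y_\ell(g_r)$. By \eqref{eq:var} and \eqref{eq:ann}, its $L^2$ norm is asymptotically at most $C\|\dot g_r-\bo g_r\|_-$. This tends to zero as $R\to\infty$, uniformly in $r$. The cut-off can be removed from the other two terms by \eqref{eq:var} and It\^o's isometry, which proves \eqref{eq:OU}. It follows that $\mathsf T_{s\ell}e^{i\Phi_\ell(f)}$ is asymptotic to a constant multiple of $e^{i\Phi_\ell(e^{-s\bo}f)}$. As $\mathsf T_{s\ell}$ is a contraction, it preserves slow functions.

(ii) The functions $f'+\bo g$ with $f'\in C_c^\infty(A')$ and $g\in C_c^\infty(A)$ are dense in $H^-$. Indeed, an element of $H^+$ which annihilates them is supported in $\bar A$ and orthogonal to $C_c^\infty(A)$, so it vanishes by (F.1). Since $\Phi_\ell(f')$ is a function of $q_{A^c}$, it suffices to consider $G(s)=\EE[e^{is\Phi_\ell(\bo g)}\,|\,q_{A^c}]$. In $G'(s)$, we replace the factor $\Phi_\ell(\bo g)$ by $Y_\ell(g)$ and integrate by parts in $q_A$. This gives $G'(s)=-\frac s2\|g\|_+^2G(s)+o(1)$ in $L^2(\nu)$. Thus $G(1)$ converges to a constant.
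\end{proof}

\subsection{Interior Estimates}
Let $O\subset\RR^d$ be bounded and open, and let $\mathcal I$ be $[0,2)$ or $(0,2)$. Consider solutions $X,X'$ of \eqref{eq:fb}, both with initial law $\nu$, whose noises agree on $O_\ell$. If $0\in\mathcal I$, we also require that $X_0=X'_0$ on $O_\ell$. For a compact set $K\subset\mathcal I\times O$, define
$$
\cE(K)=\EE\int_0^\infty\sum_x1_K(t/\ell,x/\ell)\bigl(\eta^2+|\nabla\xi|^2+\ell^{-2}\xi^2\bigr)(t,x)\,dt.
$$
The domain has volume of order $\ell^{d+1}$, yet this energy stays bounded.

\begin{lemma}
\label{le:int}
For large $\ell$, we have $\cE(K)\le C$. Moreover, for every $\eps>0$ there are $f_1,\dots,f_n\in C_c^\infty$ such that, for large $\ell$,
\begin{equation}
\label{eq:compact}
\cE(K)\le\eps+\sum_{j}\int_0^2\EE\bigl|\Phi_\ell(f_j)(\xi_{s\ell})\bigr|^2ds.
\end{equation}
Neither $C$ nor the functions $f_j$ depend on the pair $(X,X')$.
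\end{lemma}

\begin{proof}
Let $\Theta$ be a deterministic Lipschitz cut-off supported in $\ell(\mathcal I\times O)$. By \eqref{eq:weak}, $\cB_a(\xi,\Theta^2\xi)=0$. This can be rewritten as
$$
\cB_a(\Theta\xi,\Theta\xi)=\EE\int\sum_x\Bigl(\dot\Theta^2\xi(x)^2+\sum_ia_i(\nabla_i\Theta)^2\xi(x)\xi(x+e_i)\Bigr)dt.
$$
Let $K_r$ be the closed $r$-neighborhood of $K$ in $[0,\infty)\times\RR^d$. Choose $r_0\le1$ with $K_{r_0}\subset\mathcal I\times O$, and let $G(r)$ be the contribution of $\ell^{-2}\xi^2$ to $\cE(K_r)$. We obtain
\begin{equation}
\label{eq:cacc}
\cE(K_r)\le Ch^{-2}G(r+h),\qquad h\ell\ge4,\quad r+h\le r_0.
\end{equation}

At each time, both $X$ and $X'$ have law $\nu$. By \eqref{eq:BL} and \eqref{eq:green}, the average of $\xi_t$ over a cube of side $n$ has second moment at most $Cn^{1-d}$. We compare $\xi_t$ with its moving average over cubes of side $n=\lceil\theta h\ell\rceil$, where $\theta>0$ is small. The discrete Poincar\'e inequality and \eqref{eq:cacc} give
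$$
G(r)\le C\theta^2h^2\cE(K_{r+h})+C(\theta h)^{1-d}\le C\theta^2G(r+2h)+C(\theta h)^{1-d}.
$$
Fix $\theta$ so that
$$
G(r)\le2^{-d}G(r+2h)+Ch^{1-d}.
$$
This also holds when $h\ell<4$, because $G\le C\ell^{d-1}$ always. We iterate from $r=r_0/2$ with $h=2^{-j}r_0/8$, $j\ge0$. The result is $G(r_0/2)\le C\sum_j2^{-dj}2^{(d-1)j}\le C$. By \eqref{eq:cacc}, $\cE(K_{r_0/4})\le C$.

For the second claim, start from $\cE(K)\le CG(r_0/8)$. Cover the spatial projection of $K_{r_0/8}$ by finitely many cubes of a grid of small mesh $\theta$. In each cube apply the Poincar\'e inequality, with a mean value weighted by a smooth bump function. The gradient terms contribute at most $C\theta^2\cE(K_{r_0/4})$, which is below $\eps$ for small $\theta$. Each weighted mean is a bounded multiple of $\ell^{-(d-1)/2}\Phi_\ell(f_j)(\xi_t)$ for a fixed bump $f_j$. After multiplying the $f_j$ by a constant, these means give the sum in \eqref{eq:compact}.
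\end{proof}

The first application shows that $Du$ depends very little on distant coordinates.

\begin{proposition}
\label{pr:key}
For large $\ell$,
$$
\sum_{x\in A_\ell}\EE\Var(\partial_xu\,|\,q_{A^+})\le C/\ell,
$$
and likewise for $B$.
\end{proposition}

\begin{proof}
Let $X_0$ and $X_0'$ have law $\nu$, agree on $A^+_\ell$, and be conditionally independent given these common values. Drive both solutions by the same noise. With $f=1_A\eta_0$, the sum to be estimated is $\frac12\EE|f|^2$.

Let $v$ minimize $\cB_a(v,v)$ among adapted absolutely continuous processes with $v_0=f$. It exists by the Hilbert projection theorem, and $\cB_a(v,\varphi)=0$ whenever $\varphi$ has finite energy and $\varphi_0=0$. Taking $\varphi_t=\min(t,T)v_t$ gives
$$
\EE\int_0^\infty\min(t,T)\bigl(|\dot v|^2+\la a\nabla v,\nabla v\ra+\mu|v|^2\bigr)dt=\tfrac12\EE|f|^2-\tfrac12\EE|v_T|^2.
$$
Consequently,
\begin{equation}
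\label{eq:square}
\sup_t\EE|v_t|^2+\EE\int_0^\infty t\bigl(|\dot v|^2+|\nabla v|^2\bigr)dt\le C\EE|f|^2.
\end{equation}

Let $\Theta(t,x)=(1-t/\ell)_+\vartheta(x/\ell)$, where $\vartheta\in C_c^\infty(A^+)$ equals $1$ on $A$. Since $\Theta\xi$ vanishes at time $0$, \eqref{eq:weak} gives
$$
\EE|f|^2=\cB_a(\xi,\Theta v)-\cB_a(\Theta\xi,v).
$$
All terms in which $\Theta$ is not differentiated cancel. For a compact neighborhood $S\subset A^+$ of the support of $\vartheta$, we get
$$
\EE|f|^2\le\frac C\ell\,\EE\int_0^\ell\sum_{x\in S_\ell}\Bigl((|\eta|+|\nabla\xi|)\,|v|^\sharp+|\xi|^\sharp\,(|\dot v|+|\nabla v|)\Bigr)dt,
$$
where $\sharp$ denotes the maximum over a site and its neighbors. Lemma \ref{le:int} and \eqref{eq:square} bound the first product by $C\ell^{-1/2}(\EE|f|^2)^{1/2}$. For the second, note that $\xi_t(x)^2/t\le\int_0^\ell\eta_s(x)^2ds$ for $x\in A_\ell^+$ and $t\le\ell$. Thus the integral of $(|\xi|^\sharp)^2/t$ is at most $C\ell$ in expectation. The Cauchy--Schwarz inequality with weight $t$ then gives the same bound. Hence $\EE|f|^2\le C/\ell$.
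\end{proof}

\subsection{Decoupling of the Positions}
The second application concerns the classical law $\nu$. For a measure $\sigma$ on $\RR^\Lambda$, we write $\sigma_S$ for the marginal of $q_S$.

\begin{proposition}
\label{pr:class}
Let $S_1,S_2\subset\RR^d$ be bounded sets with disjoint closures, and let $\eps>0$. There are finitely many slow probability densities $k_z$, and probability weights $p_z$ with positive limits, such that
$$
\limsup\Ent\Bigl(\nu_{S_1\cup S_2}\,\Big\|\,\sum_zp_z\,(k_z\nu)_{S_1}\otimes(k_z\nu)_{S_2}\Bigr)\le\eps.
$$
\end{proposition}

\begin{proof}
Choose disjoint bounded open sets $O_i\supset\bar S_i$. We shall fix below a number $s_0\in(0,1)$ and a function $Z(q)$ with finitely many values. Put $t_0=s_0\ell$.

\textit{First Step.} We construct a coupling. Let $q,q',q''$ have law $\nu$, share the same value of $Z$, and be conditionally independent given that value. Let $W,W'$ be independent Brownian motions, independent of these variables. We consider the following solutions of \eqref{eq:fb}:
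\begin{itemize}
\item $X$ starts from $q$ and is driven by $W$;
\item $X'$ starts from $q'$ and is driven by $W'$;
\item $\hat X$ starts from $q''$ and is driven by $W$;
\item $X''$ starts from $q''$. Until time $t_0$ it is driven by $W$ on $(O_1)_\ell$ and by $W'$ elsewhere. Afterwards it is driven by the increments of $W$.
\end{itemize}
Let $\Theta_1$ be smooth, compactly supported in $[0,2)\times O_1$, and equal to $1$ on $[0,1]\times S_1$. Let $\Theta_2$ be smooth, compactly supported in $(0,2)\times O_1$, and equal to $1$ on $\{s_0\}\times S_1$. Evaluating both at $(t/\ell,x/\ell)$, set
$$
\zeta=\Theta_1\,(X''-\hat X)+\Theta_2\,(\hat X-X).
$$
This is a test process with $\zeta_0=0$, and $X_{t_0}+\zeta_{t_0}=X''_{t_0}$ on $(S_1)_\ell$. We define $\zeta'$ in the same way from $q'$, $W'$ and $O_2$, continuing $X''$ after $t_0$ with $W'$. Then $X'_{t_0}+\zeta'_{t_0}=X''_{t_0}$ on $(S_2)_\ell$.

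\textit{Second Step.} We make $\limsup\EE\int(|\dot\zeta|^2+|\omega\zeta|^2)dt$ as small as we wish. The energy of each term of $\zeta$ is bounded by a constant times the corresponding $\cE(K)$, where the constant and $K$ depend only on the cut-off.

For the pair $(X'',\hat X)$, apply \eqref{eq:compact} with $\mathcal I=[0,2)$. The functions $f_j$ do not depend on $s_0$. The initial values agree, and the noises differ only before $t_0$. By \eqref{eq:OU}, the sum in \eqref{eq:compact} is therefore asymptotically at most $Cs_0\sum_j\|f_j\|_{L^2}^2$. We fix $s_0$ so that this is small, and then we fix $\Theta_2$.

For the pair $(\hat X,X)$, apply \eqref{eq:compact} with $\mathcal I=(0,2)$, which produces new functions $f_j$. By \eqref{eq:OU}, we must make the variables $\Phi_\ell(e^{-s\bo}f_j)(q''-q)$, $s\le2$, small in $L^2$. The functions $e^{-s\bo}f_j$ form a compact subset of $H^-$. They are thus uniformly close to bounded linear combinations of finitely many linearly independent $h_1,\dots,h_N\in C_c^\infty$. Take a finite partition of $\RR^N$ into boxes with nonempty interiors, some of them unbounded. Let $Z$ be the index of the box containing $(\Phi_\ell(h_i))_{i\le N}$. Then
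$$
\EE|\Phi_\ell(h_i)(q''-q)|^2=2\,\EE\Var(\Phi_\ell(h_i)\,|\,Z).
$$
By the Gaussian limit, this is asymptotically as small as we wish for a suitable partition. We make the choices for $\zeta$ and $\zeta'$ simultaneously.

\textit{Third Step.} Let $p_z=\nu(Z=z)$ and $k_z=\mathsf T_{t_0}1_{\{Z=z\}}/p_z$. The weights have positive limits, and $k_z$ is slow by Lemma \ref{le:slow}. Given $Z=z$, the variables $X_{t_0}$ and $X'_{t_0}$ are independent, and by reversibility each has law $k_z\nu$. Apply Lemma \ref{le:gap} to $(X,X')$ and $(\zeta,\zeta')$, and keep only the coordinates in $S_1$ of the first copy and in $S_2$ of the second. Since $X''_{t_0}$ has law $\nu$, joint convexity of relative entropy gives the result.
\end{proof}

\subsection{Expansion of the Joint State}
We now pass from positions to density matrices.

\begin{proposition}
\label{pr:exp}
For every $\eps>0$, the state $\rho_{A\cup B}$ is within $\eps$ in trace norm of a finite sum $\sum_j\alpha_j\otimes\beta_j$, where each $\alpha_j$ is slow on $A$ and each $\beta_j$ is slow on $B$.
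\end{proposition}

\begin{proof}
We first tilt $\nu$ so as to cancel the long-range part of $\bo$. The tilted law turns out to be asymptotically Markov.

\textit{First Step.} Off the diagonal, the kernel of $\bo$ is $-c_d|x-y|^{-d-1}$. Consider the three pairs
$$
(S,T)=(A,B),\qquad\bigl(A,(A^+\cup B)^c\bigr),\qquad\bigl(B,(B^+\cup A)^c\bigr).
$$
In each pair, $S$ is bounded and at distance at least $\delta$ from $T$. Multiply the kernel by a smooth cut-off in $x$ around $S$ and expand it in a Fourier series in $x$. The coefficients decay faster than any power, so we obtain
$$
1_S(x)1_T(y)\,c_d|x-y|^{-d-1}=\sum_nh_n(x)h_n'(y),\qquad\sum_n\bigl(\|h_n\|_\cT+\|h'_n\|_\cT\bigr)<\infty,
$$
where $h_n$ vanishes outside $S$ and $h'_n$ vanishes outside $T$. Summing over the three pairs, set
$$
Q=\sum_{(S,T)}\sum_n\Phi_\ell(h_n+h'_n)^2,\qquad w=\frac{e^{-Q}}{\EE e^{-Q}},\qquad\tilde\nu=w\nu,\qquad\tilde\psi=\sqrt w\,\psi=e^{-\tilde u}.
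$$
By \eqref{eq:var}, $\EE Q\le C$ and the series converges in $L^1(\nu)$ uniformly in $\ell$. Hence $e^{-Q}\le w\le C$, and $w$ is a slow function. We write $\tilde\EE$ for expectation under $\tilde\nu$.

\textit{Second Step.} Let $v=1_A\bigl(D\tilde u-\tilde\EE[D\tilde u\,|\,q_{A^+}]\bigr)$. We claim that
\begin{equation}
\label{eq:fisher}
\tilde\EE\la v,\omega^{-1}v\ra\to0.
\end{equation}
Direct differentiation gives $\EE|1_ADQ|^2\le C/\ell$. With Proposition \ref{pr:key} and $w\le C$, this yields $\tilde\EE|v|^2\le C/\ell$.

Let $g\in C_c^\infty(A)$. Only the first two pairs involve $q_A$, and summing over them gives $\sum\la g,h_n\ra h'_n=-1_{(A^+)^c}\bo g$. By \eqref{eq:ann},
$$
\ell^{-(d-1)/2}\sum_xg(x/\ell)\partial_x\tilde u=\Phi_\ell(1_{A^+}\bo g)+\sum\la g,h_n\ra\Phi_\ell(h_n)+o(1)
$$
in $L^2(\tilde\nu)$. The main terms are functions of $q_{A^+}$. Therefore $\ell^{-(d-1)/2}\la g(\cdot/\ell),v\ra\to0$ in $L^2(\tilde\nu)$.

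Since $\tilde\EE|v|^2\le C/\ell$ and $\partial A$ has measure zero, this convergence extends to $g=1_Ae^{ik\cdot}$ by approximation. It is uniform for $|k|\le R$ by equicontinuity. Splitting the Fourier sum at frequency $R/\ell$, we find
$$
\tilde\EE\la v,\omega^{-1}v\ra\le\frac{C\ell}R\,\tilde\EE|v|^2+R^{d-1}o(1).
$$
As $R$ is arbitrary, \eqref{eq:fisher} follows. The same argument applies to $B$. There the relevant pairs are the third one and the first one, with the roles of $h_n$ and $h_n'$ exchanged in the latter.

\textit{Third Step.} The gradient in $q_A$ of the logarithm of $\tilde\nu(q_A\,|\,q_{A^c})/\tilde\nu(q_A\,|\,q_{A^+\setminus A})$ is $-2v$. By (F.3) and the logarithmic Sobolev inequality of Bakry and \'Emery \cite{BE}, the mean relative entropy of these conditional laws is at most $C\tilde\EE\la v,\omega^{-1}v\ra$. It therefore tends to zero. Define
$$
\psi^A=\tilde\nu(q_A\,|\,q_{A^+\setminus A})^{1/2},\qquad\psi^B=\tilde\nu(q_B\,|\,q_{B^+\setminus B})^{1/2},\qquad G=(A\cup B)^c,
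$$
where we identify laws with their densities. The squared $L^2$ distance between square roots of densities is at most their relative entropy. The chain rule for entropy thus gives
\begin{equation}
\label{eq:markov}
\bigl\|\tilde\psi-\psi^A\tilde\nu(q_{A^c})^{1/2}\bigr\|\to0,\qquad\bigl\|\tilde\psi-\psi^A\psi^B\tilde\nu(q_G)^{1/2}\bigr\|\to0.
\end{equation}

\textit{Fourth Step.} We undo the tilt. Choose disjoint open sets $O_1\supset\overline{A^+}$ and $O_2\supset\overline{B^+}$ whose union has full measure. We have
$$
\bigl\|\psi-\min(w^{-1/2},N)\tilde\psi\bigr\|^2\le\nu(w<N^{-2})\le C/\log N.
$$
The function $\min(w^{-1/2},N)$ is slow. By \eqref{eq:markov}, $\psi$ is therefore within any prescribed distance of a finite sum
$$
\sum_jc_j\,e^{i\Phi_\ell(f_j)}e^{i\Phi_\ell(g_j)}\psi^A\psi^B\tilde\nu(q_G)^{1/2},\qquad f_j\in C_c^\infty(O_1),\quad g_j\in C_c^\infty(O_2).
$$
The partial trace of the corresponding rank one operator over $\cH_G$ is
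$$
\sum_{j,l}c_j\bar c_l\,\EE\bigl[w\,F^A_{jl}\otimes F^B_{jl}\bigr],\qquad F^A_{jl}=\bigl|e^{i\Phi_\ell(f_j)}\psi^A\bigr\ra\bigl\la e^{i\Phi_\ell(f_l)}\psi^A\bigr|.
$$
Here $F^A_{jl}$ is an operator on $\cH_A$ of trace norm one, which depends on the parameters $q_{O_1\setminus A}$. The operator $F^B_{jl}$ is defined in the same way.

The coefficients $c_j$ being fixed, approximate $w$ by a trigonometric polynomial with test functions in $C_c^\infty(O_1\cup O_2)$. Each resulting term has the form $\EE[F_1\otimes F_2]$, where $F_i$ is bounded in trace norm and depends on the coordinates in a compact subset of $O_i$. By Proposition \ref{pr:class} and Pinsker's inequality, such a term is within any prescribed distance of a sum $\sum_zp_z\EE[k_zF_1]\otimes\EE[k_zF_2]$. It remains to show that $\EE[kF^A_{jl}]$ is slow on $A$ for every slow function $k$.

\textit{Fifth Step.} The functions $\bar k=\EE[k\,|\,q_{A^c}]$ and $\bar w=\EE[w\,|\,q_{A^c}]$ are slow by Lemma \ref{le:slow}. So is $k^\theta=\bar k/\max(\bar w,\theta)$ for $\theta\in(0,1)$. Jensen's inequality gives $\bar w\ge\exp(-\EE[Q\,|\,q_{A^c}])$, and hence
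$$
\bigl\|\EE[kF^A_{jl}]-\tilde\EE[k^\theta F^A_{jl}]\bigr\|_1\le\|k\|_\infty\,\nu(\bar w<\theta)\le C/\log(1/\theta).
$$
By the first limit in \eqref{eq:markov},
$$
\tilde\EE[k^\theta F^A_{jl}]=\Tr_{A^c}\bigl|k^\theta e^{i\Phi_\ell(f_j)}\tilde\psi\bigr\ra\bigl\la e^{i\Phi_\ell(f_l)}\tilde\psi\bigr|+o(1)
$$
in trace norm. Both vectors are slow, which completes the proof.
\end{proof}

\subsection{Recovery from Finitely Many Modes}
Choose increasing finite-dimensional spaces $E_n\subset C_c^\infty(A)$ whose union is dense in $C_c^\infty(A)$ for the Sobolev norm $H^1$. Sampling $E_n$ on the lattice gives a subspace of $\RR^{A_\ell}$, and hence a tensor factor $\cH_{A,n}$ of $\cH_A$. The operators $\cW_\ell(f,g)$ with $f,g\in E_n$ act on this factor. For a trace class operator $\alpha$ on $\cH_A$, we write $\alpha^{(n)}$ for its reduction to $\cH_{A,n}$.

The Petz recovery map \cite{OP} is a completely positive trace preserving map $\mathcal R_{A,n}$ from the trace class on $\cH_{A,n}$ to the trace class on $\cH_A$. It satisfies
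\begin{equation}
\label{eq:petz}
\mathcal R_{A,n}\bigl((\rho_A^{(n)})^{1/2}\,\sz\,(\rho_A^{(n)})^{1/2}\bigr)=\rho_A^{1/2}\,\sz\,\rho_A^{1/2}
\end{equation}
for every bounded $\sz$ on $\cH_{A,n}$. In particular, it sends $\rho_A^{(n)}$ to $\rho_A$.

\begin{lemma}
\label{le:rec}
If $\alpha$ is slow on $A$, then $\lim_{n\to\infty}\limsup\|\mathcal R_{A,n}(\alpha^{(n)})-\alpha\|_1=0$.
\end{lemma}

\begin{proof}
For a tensor factor with reduced state $\rho$, put $\la\sx,\sz\ra_\rho=\Tr(\rho^{1/2}\sx^*\rho^{1/2}\sz)$. The associated seminorm is at most the operator norm. We use the formula of Pusz and Woronowicz \cite{PW},
\begin{equation}
\label{eq:PW}
\|\sz\|_\rho^2=\frac1\pi\int_0^\infty\inf_{\sx}\bigl(s\|(\sz-\sx)\psi\|^2+\|\sx^*\psi\|^2\bigr)\frac{ds}{s^{3/2}},
\end{equation}
where $\sx$ ranges over bounded operators on the factor. To check it, diagonalize $\rho$ with eigenvalues $r_i$. The infimum is $\sum_{i,j}|\sz_{ij}|^2sr_ir_j/(sr_j+r_i)$, and integration gives $\sum_{i,j}\sqrt{r_ir_j}|\sz_{ij}|^2$. The formula shows that the seminorm decreases when the factor is enlarged. We abbreviate the seminorms for $\rho_A$, $\rho_A^{(n)}$ and $\rho_{A^c}$ as $\|\cdot\|_A$, $\|\cdot\|_n$ and $\|\cdot\|_{A^c}$.

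Since $\Omega$ is cyclic for $\cM(A')$, linearity and approximation reduce the lemma to the case
$$
\alpha=\Tr_{A^c}|\sy_\ell\psi\ra\la\psi|,
$$
where $\sy$ is a self-adjoint Weyl polynomial in $A'$. By the Schmidt decomposition, $\alpha=\rho_A^{1/2}\tilde\sy\rho_A^{1/2}$ for a bounded self-adjoint operator $\tilde\sy$ with $\|\tilde\sy\|_A=\|\sy_\ell\|_{A^c}$.

By (F.2), $J\sy J$ belongs to $\cM(A)$. Choose a self-adjoint Weyl polynomial $\sz$, with test functions in some $E_{n_0}$, such that $\|(\sz-J\sy J)\Omega\|\le\eps$. For self-adjoint $\sx\in\cM(A)$ one has $\|\Delta^{1/4}\sx\Omega\|\le\|\sx\Omega\|$. Therefore
\begin{equation}
\label{eq:fockD}
\|\Delta^{1/4}\sz\Omega\|^2+\|\Delta^{-1/4}\sy\Omega\|^2-2\la\Omega,\sz\sy\Omega\ra=\|\Delta^{1/4}(\sz-J\sy J)\Omega\|^2\le\eps^2.
\end{equation}
For $n\ge n_0$, set
$$
\mathcal D=\|\sz_\ell\|_n^2+\|\sy_\ell\|_{A^c}^2-2\la\psi,\sz_\ell\sy_\ell\psi\ra.
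$$
We bound the first two terms by using Weyl polynomials as competitors in \eqref{eq:PW}. The integrands are dominated by $Cs^{-3/2}\min(s,1)$. Proposition \ref{pr:clt}, \eqref{eq:res} and \eqref{eq:fockD} then give $\limsup_{n\to\infty}\limsup\mathcal D\le\eps^2$.

Since $\|\sz_\ell\|_A\le\|\sz_\ell\|_n$, we have $\|\sz_\ell-\tilde\sy\|_A^2\le\mathcal D$. It follows that
$$
\bigl\|\alpha-\rho_A^{1/2}\sz_\ell\rho_A^{1/2}\bigr\|_1\le\sqrt{\mathcal D}.
$$
On operators of the smaller factor, the functional $\sx\mapsto\Tr(\alpha\sx)=\la\tilde\sy,\sx\ra_A$ is bounded by $\|\tilde\sy\|_A\|\sx\|_n$. Its Riesz representative for $\|\cdot\|_n$ thus has norm at most $\|\tilde\sy\|_A$, and its squared distance to $\sz_\ell$ is at most $\mathcal D$. Hence
$$
\bigl\|\alpha^{(n)}-(\rho_A^{(n)})^{1/2}\sz_\ell(\rho_A^{(n)})^{1/2}\bigr\|_1\le\sqrt{\mathcal D}.
$$
By \eqref{eq:petz}, $\|\mathcal R_{A,n}(\alpha^{(n)})-\alpha\|_1\le2\sqrt{\mathcal D}$. As $\eps$ is arbitrary, the lemma follows.
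\end{proof}

\subsection{The Tail of the Relative Entropy}
For density matrices $\rho,\sigma$ and $\gamma\ge1$, let
$$
\hs_\gamma(\rho\|\sigma)=\Tr(\rho-\gamma\sigma)_+=\max_{0\le T\le1}\Tr T(\rho-\gamma\sigma).
$$
This quantity lies in $[0,1]$ and does not increase under quantum channels. Frenkel's formula states that
\begin{equation}
\label{eq:frenkel}
\Ent(\rho\|\sigma)=\int_1^\infty\Bigl(\frac{\hs_\gamma(\rho\|\sigma)}\gamma+\frac{\hs_\gamma(\sigma\|\rho)}{\gamma^2}\Bigr)d\gamma.
\end{equation}
It is proved in \cite{Frenkel} for matrices, and it holds on separable Hilbert spaces by \cite[Proposition C.1]{vLW}.

\begin{lemma}
\label{le:tail}
We have
$$
\lim_{\Gamma\to\infty}\limsup\int_\Gamma^\infty\hs_\gamma(\rho_{A\cup B}\|\rho_A\otimes\rho_B)\,\frac{d\gamma}\gamma=0.
$$
\end{lemma}

\begin{proof}
\textit{First Step.} Measure the positions $c_1=q_{A^+\setminus A}$ and $c_2=q_{B^+\setminus B}$. Let $r$ be the density of their joint law with respect to the product of its marginals. Let $\rho^{c_1,c_2}$ be the state of $A\cup B$ given both outcomes. Let $\rho_A^{c_1}$ be the state of $A$ given $c_1$, and $\rho_B^{c_2}$ the state of $B$ given $c_2$. Their averages are $\rho_{A\cup B}$, $\rho_A$ and $\rho_B$. For $T\ge1$, consider the projection
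$$
\mathsf p=1_{\{r\le e^T\}}\;1(\rho_A^{c_1}\ge e^{-T})\otimes1(\rho_B^{c_2}\ge e^{-T}).
$$
We have
$$
\rho^{c_1,c_2}\le2\mathsf p+2(1-\mathsf p)\rho^{c_1,c_2}(1-\mathsf p),\qquad r\,\mathsf p\le e^{3T}\rho_A^{c_1}\otimes\rho_B^{c_2}.
$$
Averaging over $(c_1,c_2)$ gives, for $\gamma=2e^{3T}$,
\begin{equation}
\label{eq:three}
\hs_\gamma(\rho_{A\cup B}\|\rho_A\otimes\rho_B)\le2\bigl(\nu(\log r>T)+\tau_A(T)+\tau_B(T)\bigr),
\end{equation}
where $\tau_A(T)=\EE\Tr[\rho_A^{c_1}1(\rho_A^{c_1}<e^{-T})]$. Since $d\gamma/\gamma=3\,dT$, we must show that the integrals of these three terms over $[T_0,\infty)$ are asymptotically small for large $T_0$.

\textit{Second Step.} Apply Proposition \ref{pr:class} to the two measured sets. Since the $k_z$ are bounded, the resulting mixture is at most $C_\eps$ times the product of the marginals. If $r'$ is the density of the joint law with respect to the mixture, then $r\le C_\eps r'$. By Pinsker's inequality, $\limsup\EE(\log r')_+\le\eps+\sqrt\eps$. For $T_0\ge\log C_\eps$ we conclude that
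$$
\limsup\int_{T_0}^\infty\nu(\log r>T)\,dT\le\eps+\sqrt\eps.
$$

\textit{Third Step.} We show that $\tau_A(T)\le CT^{-1-1/d}$. Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $\Sigma_A$. Split $\omega^{-1}$ at frequency $R/\ell$, where $R\ge1$. The high frequencies contribute to $\Sigma_A$ an operator of norm at most $C\ell/R$. The low frequencies contribute an operator of trace at most $C\ell R^{d-1}$. Choosing $R=j^{1/d}$ gives $s_j\le C\ell j^{-1/d}$.

Let $\mathsf g$ be the centered Gaussian law with covariance $\Sigma_A$. Let $\mathsf N$ be the operator on $L^2(\mathsf g)$ associated with the form $\ell\int|DF|^2d\mathsf g$. Its eigenvalues are the sums $\sum_jn_j\ell/s_j$ with integers $n_j\ge0$. For $0<b\le1$,
$$
\log\Tr e^{-b\mathsf N}\le-\sum_j\log\bigl(1-e^{-cbj^{1/d}}\bigr)\le Cb^{-d}.
$$
Optimizing in $b$, we see that for $M\ge1$ the operator $\mathsf N$ has at most $\exp(CM^{d/(d+1)})$ eigenvalues in $[0,M]$.

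We transfer this count by a contraction, following E.~Milman \cite{Milman}. Caffarelli's theorem \cite{Caff} states that a probability measure with a log-concave density relative to a nondegenerate Gaussian law is the image of that law under a $1$-Lipschitz map. By (F.3), there is such a map $\mathsf C$ from $\mathsf g$ onto $\nu(dq_A\,|\,c_1)$. Given $c_1$, the unmeasured sites are in the pure state $\nu(q_A\,|\,c_1)^{1/2}\Psi(q_A)$, where
$$
\Psi(q_A)=\nu(\,\cdot\,|\,q_A,c_1)^{1/2}\in\cH_{(A^+)^c},\qquad\|\partial_x\Psi\|^2=\Var(\partial_xu\,|\,q_{A^+}).
$$
The vector $\Psi\circ\mathsf C\in L^2(\mathsf g)\otimes\cH_{(A^+)^c}$ has the same reduction to the second factor as this pure state. Its reduction $\varsigma$ to $L^2(\mathsf g)$ thus has the same nonzero spectrum as $\rho_A^{c_1}$. Since $\mathsf C$ is a contraction, Proposition \ref{pr:key} gives $\EE\Tr(\varsigma\mathsf N)\le C$. Splitting the trace along the spectral projection $1(\mathsf N\le M)$, we obtain
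$$
\tau_A(T)\le C/M+e^{-T}\exp\bigl(CM^{d/(d+1)}\bigr).
$$
Take $M=cT^{1+1/d}$ with $c$ small. The same bound holds for $\tau_B$, and the lemma follows from \eqref{eq:three}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Write $\rho=\rho_{A\cup B}$ and $\sigma=\rho_A\otimes\rho_B$.

We begin with the lower bound. Fix finite-dimensional spaces $E\subset C_c^\infty(A)$ and $E'\subset C_c^\infty(B)$, with bases orthonormal in $L^2$. After a linear correction which tends to the identity, the corresponding lattice fields satisfy the canonical commutation relations exactly. They identify the two tensor factors with fixed oscillator spaces. By Proposition \ref{pr:clt} and the second moment bounds, the characteristic functions of the reduced states converge pointwise to that of $\varrho_{E\oplus E'}$. The quantum L\'evy theorem \cite{CuH} says that the states then converge weakly. Since the limit is a density matrix, they converge in trace norm. Monotonicity and lower semicontinuity of relative entropy give
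$$
\liminf I_\ell(A:B)\ge I_{\rm free}(A:B).
$$
By \eqref{eq:frenkel} and Lemma \ref{le:tail}, $\limsup I_\ell(A:B)<\infty$. Hence $I_{\rm free}(A:B)$ is finite.

For the upper bound, let $\rho^{(n)}$ and $\sigma^{(n)}$ be the reductions to $\cH_{A,n}\otimes\cH_{B,n}$, and let $\mathcal R_n=\mathcal R_{A,n}\otimes\mathcal R_{B,n}$. Then $\mathcal R_n\sigma^{(n)}=\sigma$. Channels contract the trace norm, so Proposition \ref{pr:exp} and Lemma \ref{le:rec} imply that
$$
\eps_n:=\limsup\|\rho-\mathcal R_n\rho^{(n)}\|_1\longrightarrow0\qquad\text{as }n\to\infty.
$$
By monotonicity of $\hs_\gamma$,
\begin{align*}
\hs_\gamma(\rho\|\sigma)&\le\hs_\gamma(\rho^{(n)}\|\sigma^{(n)})+\|\rho-\mathcal R_n\rho^{(n)}\|_1,\\
\hs_\gamma(\sigma\|\rho)&\le\hs_\gamma(\sigma^{(n)}\|\rho^{(n)})+\gamma\|\rho-\mathcal R_n\rho^{(n)}\|_1.
\end{align*}
We insert these bounds into \eqref{eq:frenkel} for $\gamma\le\Gamma$. For fixed $n$, the states $\rho^{(n)}$ and $\sigma^{(n)}$ converge in trace norm to a pair appearing in \eqref{eq:Ifree}. Therefore
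$$
\limsup I_\ell(A:B)\le I_{\rm free}(A:B)+2\eps_n\log\Gamma+\frac1\Gamma+\limsup\int_\Gamma^\infty\hs_\gamma(\rho\|\sigma)\frac{d\gamma}\gamma.
$$
Let $n\to\infty$ and then $\Gamma\to\infty$. Lemma \ref{le:tail} completes the proof. \hfill$\Box$

\section{\textbf{Modular Flows and the Bisognano--Wichmann Property}}
\label{se:modular}
We now turn to the flow generated by the entanglement Hamiltonian $-\log\rho_S$. Here $S$ is a nonempty bounded open set with Lipschitz boundary, or an open half-space. Let $\mathsf e$ be the tensor product of the support projections of $\rho_S$ and $\rho_{S^c}$. The lattice modular operator is $\Delta_\ell=\rho_S\otimes\rho_{S^c}^{-1}$ on the range of $\mathsf e$, and we extend it by the identity on the orthogonal complement. As before, $\Delta$ is the modular operator of $(\cM(S),\Omega)$.

\begin{theorem}
\label{th:mod}
Assume (A.1--3). If $\Xi_\ell$ converges to $\Xi$ in the sense of Definition \ref{de:slow}, then $\Delta_\ell^{it}\Xi_\ell$ converges to $\Delta^{it}\Xi$ for every $t\in\RR$.
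\end{theorem}

\begin{proof}
By (F.2), $\Xi_\ell$ is approximated by vectors $\sx_\ell\psi$ with $\sx$ in $S$. These vectors are fixed by the support projection of $\rho_{S^c}$. The same argument applies with $S'$, so $\|\Xi_\ell-\mathsf e\Xi_\ell\|\to0$.

The Schmidt decomposition shows that $\|\Delta_\ell^{1/2}\mathsf e\sx\psi\|\le\|\sx^*\psi\|$ for every bounded $\sx$ on $\cH_S$. For a Weyl polynomial $\sx$ in $S$ and $s>0$, it follows that
$$
\la\mathsf e\Xi_\ell,s\Delta_\ell(s+\Delta_\ell)^{-1}\mathsf e\Xi_\ell\ra\le s\|\Xi_\ell-\sx_\ell\psi\|^2+\|\sx_\ell^*\psi\|^2.
$$
We pass to the limit, optimize over $\sx$ and use \eqref{eq:res}. We then repeat the argument with $S'$, $\Delta_\ell^{-1}$ and $1/s$. This gives
\begin{align*}
\limsup\la\Xi_\ell,\Delta_\ell(s+\Delta_\ell)^{-1}\Xi_\ell\ra&\le\la\Xi,\Delta(s+\Delta)^{-1}\Xi\ra,\\
\limsup\la\Xi_\ell,s(s+\Delta_\ell)^{-1}\Xi_\ell\ra&\le\la\Xi,s(s+\Delta)^{-1}\Xi\ra.
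\end{align*}
The two lattice expressions add up to $\|\Xi_\ell\|^2$, which tends to the sum of the right-hand sides. Hence both expressions converge to their bounds.

The Stieltjes transforms of the spectral measures of $\Delta_\ell$ in $\Xi_\ell$ therefore converge, and so do their total masses. These measures converge weakly on $[0,\infty]$ to the spectral measure of $\Delta$ in $\Xi$, which is carried by $(0,\infty)$. By polarization,
$$
\la\sx_\ell\psi,\Delta_\ell^{it}\Xi_\ell\ra\to\la\sx\Omega,\Delta^{it}\Xi\ra
$$
for every Weyl polynomial $\sx$. Since $\Delta_\ell^{it}$ is unitary, this is the required convergence.
\end{proof}

For $S=\{x_1>0\}$, the theorem of Bisognano and Wichmann \cite{BW} states that
$$
\Delta^{it}\cW(f,g)\Delta^{-it}=\cW(f_t,g_t).
$$
Here $(f_t,g_t)$ is the image of the Cauchy data $(f,g)$ under the boost of rapidity $-2\pi t$ in the direction $x_1$, acting on solutions of the wave equation. If $f,g\in C_c^\infty(S)$, then $f_t,g_t\in C_c^\infty(S)$. We take powers of $\rho_S$ on its support. Then $\rho_S^{it}\sx\rho_S^{-it}\psi=\Delta_\ell^{it}\mathsf e\sx\psi$ for every bounded $\sx$ on $\cH_S$, and Theorem \ref{th:mod} gives the following.

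\begin{corollary}
Assume (A.1--3) and let $S=\{x_1>0\}$. For all $f,g\in C_c^\infty(S)$ and $t\in\RR$,
$$
\bigl\|\bigl(\rho_S^{it}\,\cW_\ell(f,g)\,\rho_S^{-it}-\cW_\ell(f_t,g_t)\bigr)\psi\bigr\|\to0.
$$
\end{corollary}

The potential enters only through the constant $\kappa$ in the normalization of the fields. When $S$ is a ball, the limit in Theorem \ref{th:mod} is the conformal flow of Hislop and Longo \cite{HL}.

\section{\textbf{Appendix: Proof of Lemma \ref{le:hom}}}
We use the original normalization of $H$. Constants do not depend on $p\in(0,1]$. For a direction $i$, let $V^i$ be obtained from $V$ by replacing $\nabla_iq$ with $\nabla_iq+p$. It satisfies the same Hessian bounds as $V$, so the results of Section \ref{se:notation} apply to it.

The drifts in \eqref{eq:fb} for $V$ and $V^i$ are Lipschitz and strongly monotone. Starting the equations at time $-\infty$ with a common two-sided Brownian motion gives adapted solutions $X$ and $X^i$ which are jointly stationary in space and time. Define the corrector and its flux by
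$$
\chi=\frac{X^i-X}p,\qquad\tau=\frac{U'(\nabla X^i+pe_i)-U'(\nabla X)}p=a^i\,(e_i+\nabla\chi).
$$
Here $U'$ acts componentwise and $a^i\in[a_-,a_+]$ is the secant coefficient on each edge. We suppress the dependence of $\chi$ and $\tau$ on $i$. By \eqref{eq:adj},
\begin{equation}
\label{eq:corr}
\EE\int_0^\infty\bigl(\la\dot\chi,\dot\varphi\ra+\la\tau,\nabla\varphi\ra+\mu\la\chi,\varphi\ra\bigr)dt=-\EE\la\dot\chi_0,\varphi_0\ra.
\end{equation}

\vspace{4pt}
\textit{First Step.} We collect bounds on the corrector. Reflections and the evenness of $U$ show that $\EE\tau=\kappa_L(p)e_i$, with $\kappa_L(p)$ independent of $i$. If $\mathfrak e_L(p)$ is the ground state energy per site for $V^i$, the Hellmann--Feynman formula gives $\mathfrak e_L'(p)=p\,\kappa_L(p)$.

By stationarity of $\la\chi,\dot\chi\ra$, at each site $\EE[\dot\chi^2+\tau\cdot\nabla\chi+\mu\chi^2]=0$. Thus
$$
\kappa_L(p)\ge\EE[\tau\cdot(e_i+\nabla\chi)]\ge\max\bigl(a_-,\kappa_L(p)^2/a_+\bigr),
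$$
so that $\kappa_L(p)\in[a_-,a_+]$.

By \eqref{eq:BL} and \eqref{eq:green}, $\EE\chi(x)^2\le C/p^2$. The fields $\dot\chi$ and $\tau^\circ=\tau-\kappa_L(p)e_i$ are centered, and their equal-time covariance matrices are at most $C/p^2$. For $\dot\chi$ this follows from $\EE[Du\otimes Du]\le C$. For $\tau^\circ$ it follows from \eqref{eq:BL} and $\|\omega^{-1/2}\nabla^*\|\le C$. Let $F$ be a component of either field and let $h$ be deterministic. Since the diagonal of $\omega^{-1}$ is bounded,
\begin{equation}
\label{eq:white}
\EE|\omega^{-1/2}(hF)|^2\le Cp^{-2}|h|^2.
\end{equation}

\textit{Second Step.} We prove that $\EE|\nabla\chi(x)|^r\le C$ for some $r\in(2,4]$, by the perturbation argument of Meyers \cite{Meyers}. Let $\bar a=(a_-+a_+)/2$ and $F=(a^i-\bar a)\nabla\chi+a^ie_i$. By \eqref{eq:fb}, the process $z=\dot\chi+\omega_{\bar a}\chi$ has drift $\omega_{\bar a}z+\nabla^*F$. By stationarity,
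$$
z_t=-\EE\Bigl[\int_t^\infty e^{-(s-t)\omega_{\bar a}}\nabla^*F_s\,ds\,\Big|\,\cF_t\Bigr],\qquad\chi_t=\int_{-\infty}^te^{-(t-s)\omega_{\bar a}}z_s\,ds.
$$
In other words, $\nabla\chi=-\mathcal K\,\mathcal O\,\mathcal K^*F$. Here $\mathcal K=\nabla(\partial_t+\omega_{\bar a})^{-1}$, and $\mathcal O$ takes the conditional expectation given $\cF_t$ at each time $t$.

The operator $\mathcal K$ is a convolution on $\RR\times\Lambda$ with symbol $(e^{ik_j}-1)/(ik_0+\omega_{\bar a}(k))$. Its $L^2$ norm is at most $\bar a^{-1/2}$. A derivative of the symbol of order $n_0$ in $k_0$ and order $n$ in $k$ is bounded by $C|k_0|^{-n_0}|k|^{-n}$, uniformly in $L$. By the Marcinkiewicz multiplier theorem and de Leeuw's transference theorem, $\mathcal K$ and $\mathcal K^*$ are bounded on $L^4$ uniformly in $L$. By interpolation, their $L^r$ norms are at most $\bar a^{-1/2}(1+o(1))$ as $r\downarrow2$.

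Truncation to long time intervals transfers these bounds to stationary fields, with the norm $\|\cdot\|_r=(\EE|\cdot|^r)^{1/r}$ at one point. The operator $\mathcal O$ is a contraction for this norm. Hence
$$
\|\nabla\chi\|_r\le(1+o(1))\Bigl(\frac{a_+-a_-}{a_++a_-}\|\nabla\chi\|_r+\frac{a_+}{\bar a}\Bigr).
$$
The left-hand side is finite by Lemma \ref{le:hess}, so the claim follows for $r$ close to $2$.

From now on, let $a=U''(\nabla X)$. By (A.1), $|a-a^i|\le C\min(1,p|e_i+\nabla\chi|)$. With $\beta=(r-2)/2$, we get at each site
\begin{equation}
\label{eq:lin}
\EE\bigl|a(e_i+\nabla\chi)-\tau\bigr|^2\le Cp^{2\beta}.
\end{equation}

\textit{Third Step.} Let $f$ be a real eigenvector of $\omega$ with eigenvalue $\lambda$, so that $\sqrt\mu\le\lambda\le C$. Let $\lambda_p$ be its eigenvalue for $\omega_{\kappa_L(p)}$, which is comparable to $\lambda$. We prove that
\begin{equation}
\label{eq:twoscale}
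\bigl(\EE|\omega^{-1/2}(P-\lambda_p)f|^2\bigr)^{1/2}\le C\bigl(p^\beta\lambda^{1/2}+\lambda/p\bigr)|f|.
\end{equation}
Let $g=\omega^{-1}(P(X_0)-\lambda_p)f$, and let $N=(\EE\la g,\omega g\ra)^{1/2}$, which is the left-hand side. Let $v$ solve $\dot v=-P(X_t)v$ with $v_0=g$. It is the derivative of the forward flow in the direction $g$, and it decays exponentially. Passing to the limit of difference quotients in \eqref{eq:weak} gives
\begin{equation}
\label{eq:jac}
\cB_a(v,\varphi)=\EE\la P(X_0)g,\varphi_0\ra.
\end{equation}
Taking $\varphi=v$, and repeating the computation from time $t$, we obtain
\begin{equation}
\label{eq:venergy}
\cB_a(v,v)+\sup_t\EE\la v_t,\omega v_t\ra\le CN^2.
\end{equation}

The function $\bar v_t=e^{-\lambda_pt}f$ solves $\partial_t^2\bar v=\omega_{\kappa_L(p)}^2\bar v$. Test this equation against $v$, test \eqref{eq:jac} against $\bar v$, and subtract. With $b=\nabla_i\bar v$, we find
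$$
N^2=\sum_{i=1}^d\mathcal J_i,\qquad\mathcal J_i=\EE\int_0^\infty\sum_xb\,(a_i-\kappa_L(p))\nabla_iv\,dt.
$$
Note that $|b_t|\le\lambda e^{-c\lambda t}|f|$ and $|\dot b_t|+|\nabla b_t|\le C\lambda^2e^{-c\lambda t}|f|$.

First take $\varphi=b\chi$ in \eqref{eq:jac}. The right-hand side is $O(N\lambda|f|/p)$. The mass term and the terms with a derivative on $b$ are $O(N\lambda^{3/2}|f|/p)$. Hence
\begin{equation}
\label{eq:one}
\EE\int\sum_xb\bigl(\dot v\dot\chi+\nabla v\cdot a\nabla\chi\bigr)dt=O(N\lambda|f|/p).
\end{equation}
Next take $\varphi=bv$ in \eqref{eq:corr}. We may replace $\tau$ by $\tau^\circ$, because gradients sum to zero on the torus. The mass term is bounded as before. In the right-hand side and in the terms with a derivative on $b$, we pair $\omega^{1/2}v_t$ with a field of the form $\omega^{-1/2}(hF)$, up to a lattice shift. By \eqref{eq:white} and \eqref{eq:venergy}, these terms are at most
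$$
\frac{CN}p\Bigl(|b_0|+\int_0^\infty(|\dot b_t|+|\nabla b_t|)\,dt\Bigr)\le\frac{CN\lambda|f|}p.
$$
Hence
\begin{equation}
\label{eq:two}
\EE\int\sum_xb\bigl(\dot v\dot\chi+\nabla v\cdot\tau^\circ\bigr)dt=O(N\lambda|f|/p).
\end{equation}
Adding \eqref{eq:one} to $\mathcal J_i$ and subtracting \eqref{eq:two} gives
$$
\mathcal J_i=\EE\int\sum_xb\,\nabla v\cdot\bigl(a(e_i+\nabla\chi)-\tau\bigr)dt+O(N\lambda|f|/p).
$$
By \eqref{eq:lin}, the integral is $O(Np^\beta\lambda^{1/2}|f|)$. This proves \eqref{eq:twoscale}.

\vspace{4pt}
\textit{Fourth Step.} We identify $\kappa$. Apply \eqref{eq:twoscale} with two values $p,p'$ to $f=\cos(2\pi x_1/L)$. For this function, both $\lambda^2$ and the eigenvalue of $\nabla^*\nabla$ are comparable to $L^{-2}$. Therefore
\begin{equation}
\label{eq:kappa}
|\kappa_L(p)-\kappa_L(p')|\le C\bigl(p^\beta+p'^\beta+L^{-1/2}(1/p+1/p')\bigr).
\end{equation}
Averaging over $p'\in[p,2p]$ with weight $p'$ gives, for $p\le1/2$,
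\begin{equation}
\label{eq:kappae}
\kappa_L(p)=\frac2{3p^2}\bigl(\mathfrak e_L(2p)-\mathfrak e_L(p)\bigr)+O\bigl(p^\beta+L^{-1/2}/p\bigr).
\end{equation}

The energies $\mathfrak e_L(p)$ converge as $L\to\infty$. To see this, fill $\Lambda$ with cubes of side $n$. Use as a trial state the product of the ground states of the torus of side $n$ in these cubes and of fixed Gaussian states at the remaining sites. Single-site second moments are bounded, so each bond added or removed costs $O(1)$. Thus $\mathfrak e_L(p)\le\mathfrak e_n(p)+C(1/n+n/L)$. The energies are bounded below, so they have a limit $\mathfrak e(p)$. The same comparison with two different values of $m$ shows that $\mathfrak e(p)$ does not depend on $m$.

By \eqref{eq:kappa} and \eqref{eq:kappae}, the quantity $2(\mathfrak e(2p)-\mathfrak e(p))/(3p^2)$ has a limit $\kappa\in[a_-,a_+]$ as $p\downarrow0$. Moreover, $|\kappa_L(p)-\kappa|\le Cp^\beta$ for all $L$ larger than some $L_0(p)$. For such $L$, \eqref{eq:twoscale} holds with $\omega_\kappa$ in place of $\lambda_p$. By \eqref{eq:BL},
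$$
\EE\la f,Du-\omega_\kappa q\ra^2\le C\bigl(p^{2\beta}\lambda+\lambda^2/p^2\bigr)|f|^2.
$$
The covariance of $Du-\omega_\kappa q$ commutes with translations, and hence with $\omega$. Summing over the eigenspaces of $\omega$ proves the lemma. \hfill$\Box$

\end{document}
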